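# The Garoufalidis–Ohtsuki theorem from handle slides and the 4-torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garoufalidis and Ohtsuki proved that trivalent graphs modulo AS and IHX map onto the graded quotients of Ohtsuki's filtration of homology 3-spheres. We give a short proof that uses no claspers, no link-diagram calculations and no earlier result on finite type invariants. In a graded quotient, a surgery link contributes a function of its triple linking numbers. One change of basis in a lattice of rank four shows that this function is quadratic in each component. This gives the graphs, surjectivity and AS. The IHX relation comes from the intersection form of the 4-torus.

## 1. Introduction

### The theorem

Let $\mathcal M$ be the $\mathbb Q$-vector space on oriented integral homology 3-spheres. A link in a homology sphere is *algebraically split* if its pairwise linking numbers vanish. It is *admissible* if, in addition, all its framings are $\pm1$. For an admissible link $L\subset M$, put
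$$[M,L]=\sum_{L'\subset L}(-1)^{|L'|}M_{L'},$$
where $M_{L'}$ is the result of surgery. If $L\cup K$ is admissible and $K$ is a knot, then
$$[M,L\cup K]=[M,L]-[M_K,L].\tag{1}$$
Let $\mathcal F_m$ be the span of the brackets of $m$-component links, and let $\mathcal G_m=\mathcal F_m/\mathcal F_{m+1}$. The space of invariants of type $m$ is $\mathcal O_m=(\mathcal M/\mathcal F_{m+1})^*$.

A *graph* has univalent and trivalent vertices, with a cyclic order of the half-edges at each trivalent vertex. It may be empty or disconnected, and may have loops and multiple edges.

A graph $\Gamma$ determines a link $L(\Gamma)\subset S^3$ with one $+1$-framed component for each edge. Take a split union of standard oriented Borromean rings, one copy for each trivalent vertex, and unknots, one for each univalent vertex. Label the circles by half-edges, respecting the cyclic orders. For each edge, join its two circles by an orientation-respecting band. This is the link of [Oh, GO]; we allow arbitrary bands.

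If $\Gamma$ has $m$ edges and $V$ is its set of trivalent vertices, the deframed surgery map of [GO] is
$$O(\Gamma)=\sum_{S\subset V}(-1)^{|S|}[S^3,L(\Gamma^S)]\in\mathcal G_m .$$
Here $\Gamma^S$ is obtained by breaking each vertex of $S$ into three univalent vertices. The relations on graphs are the following.

* **IS.** A graph with an interval component is zero.
* **AS.** Reversing the cyclic order at a vertex changes the sign, unless that vertex is the centre of a Y-shaped component.
* **IHX.** Let an edge $k$ join two distinct trivalent vertices, whose other half-edges are $a,b,c,d$. Write $\Gamma_{ab|cd}$ for the graph in which these vertices are $(a,b,k)$ and $(c,d,k)$. Then $\Gamma_{ab|cd}+\Gamma_{bc|ad}+\Gamma_{ca|bd}=0$.

Let $\widetilde{\mathcal B}_m$ be the span of the graphs with $m$ edges modulo IS, AS and IHX. Let $\mathcal B_m$ be the span of the trivalent graphs with $m$ edges modulo AS and IHX.

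**Theorem 1** (Garoufalidis–Ohtsuki [GO, Theorem 2]).

1. *$O$ is a well-defined map $\widetilde{\mathcal B}_m\to\mathcal G_m$.*
2. *The composite $\mathcal B_m\to\widetilde{\mathcal B}_m\to\mathcal G_m$ is onto.*
3. *The map $f\mapsto f\circ O$ gives an exact sequence $0\to\mathcal O_{m-1}\to\mathcal O_m\to\mathcal B_m^*$.*

### Earlier proofs

The proof in [GO] starts from Ohtsuki's theorem [Oh] that the classes $[S^3,L(\Gamma)]$ are well defined and span $\mathcal G_m$. It also uses link relations from [Oh, GL]. It then derives AS and IHX in about two dozen figures. The IHX step needs identities that mix links with $m$, $m-1$ and $m-2$ components. Bar-Natan's unfinished notes [BN] outline another pictorial treatment.

The simplest complete treatments I know use the Y-surgeries of Goussarov and Habiro [Ha1]. Garoufalidis, Goussarov and Polyak [GGP] develop clover calculus and prove the analogous theorem for the Goussarov–Habiro filtration. Auclair and Lescop [AL] reprove that analogue by algebraic topology, deriving IHX from an identity in a free group. To reach Theorem 1 by either route, one also needs the comparison of the two filtrations in [GGP] and an identification of the two surgery maps.

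Le [Le] proved that the surjection in Theorem 1 is an isomorphism. We neither use nor reprove this.

### The present proof

We prove the following statement, which does not mention graphs. Let $I$ be a set with $m$ elements, and let $(e_i)$ be the standard basis of $\mathbb Z^I$. Write $\mu(L)\in\Lambda^3\mathbb Z^I$ for the triple linking numbers of an oriented algebraically split link indexed by $I$.

**Theorem 2.** *There is a function $\Phi:\Lambda^3\mathbb Z^I\to\mathcal G_m$ with the following properties.*

**(A)** *If $L$ is admissible with framings $\epsilon_i$, then $[M,L]=\big(\prod_i\epsilon_i\big)\Phi(\mu(L))$ in $\mathcal G_m$.*

**(B)** *Fix $k\in I$, put $H=\mathbb Z^{I\setminus\{k\}}$, and fix $\nu\in\Lambda^3H$. Then $q(\alpha)=\Phi(\nu+\alpha\wedge e_k)$ is a quadratic form on $\Lambda^2H$. That is, $B(\alpha,\beta)=q(\alpha+\beta)-q(\alpha)-q(\beta)$ is bilinear and $B(\alpha,\alpha)=2q(\alpha)$.*

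**(C)** *For all $a,b,c,d\in H$,*
$$B(a\wedge b,c\wedge d)+B(b\wedge c,a\wedge d)+B(c\wedge a,b\wedge d)=0 .$$

Theorem 1, including the theorem of Ohtsuki on which it rests, follows by reading off the coefficients of a polynomial (§5).

Several ingredients have precedents.

* Lemma 3 is a version of Levine's classification of links up to surgery equivalence [Lev]; see also [CGO]. The double slide in its proof is Habiro's band-slide [Ha2].
* The relations behind (A) and (B) are essentially those of [Oh] and [GL, Theorem 4].
* The connection between IHX and the 4-torus is due to Habiro and Widmer [HW]. They relate the IHX link of clasper theory to a Kirby diagram of $T^4$, and Lemma 6 is theirs in substance. Their lantern move is the geometric counterpart of the change of basis in Lemma 5.

We prove everything we use from this list. What is new is the proof. The framing rule in (A), the quadratic law (B) and the relation (C) all come from one observation about orthogonal bases of a linking lattice (Lemma 4). Because of that observation, the link producing IHX never has to be drawn. We need only its linking matrix, the homotopy classes of its components, and the triviality of its surgery. We read all three from the standard Morse function on $T^4$.

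### Classical facts used

Besides elementary algebraic topology and Morse theory, we use four facts.

* **(F1)** Every closed connected oriented 3-manifold is surgery on a framed link in $S^3$ (Lickorish–Wallace; see [GS]).
* **(F2)** An odd indefinite unimodular lattice has an orthogonal basis with squares $\pm1$ [MH, Ch. II].
* **(F3)** Handle slides on a framed link $J$ in a 3-manifold $E$ do not change $E_J$ relative to its boundary. If the components are null-homologous, a slide changes the linking matrix by a basis change $u_i\mapsto u_i\pm u_j$ [GS, §5.1]. Slides and orientation reversals therefore realize every change of basis.
* **(F4)** For a group $G$ with commutator subgroup $G'$ and abelianization $H$, the sequence $H_2(G)\to H_2(H)=\Lambda^2H\to G'/[G,G']\to0$ is exact, the second map being $x\wedge y\mapsto[x,y]$. This is the five-term exact sequence [St].

## 2. Triple linking numbers

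In this section, links are oriented, indexed and algebraically split, and lie in homology spheres.

Let $L\subset M$ have exterior $E$. Put $G=\pi_1E$ and $H=H_1E$. The meridians $e_i$ form a basis of $H$. Call a knot $K\subset E$ *null* if it is null-homologous in $E$, that is, if $L\cup K$ is algebraically split.

The group $H_2E$ maps onto $H_2G$ and is generated by the boundary tori. Each torus maps to zero in $\Lambda^2H$, because its longitude is zero in $H$. So (F4) gives
$$G'/[G,G']\cong\Lambda^2H.\tag{2}$$
Thus a null knot $K$ has a class $\omega(K)\in\Lambda^2H$. Every class occurs. The class is additive under band sums and changes sign when $K$ is reversed.

Choose transverse Seifert surfaces $F_i$ for the components $L_i$, each missing the other components. For distinct $i,j,k$, Milnor's number $\mu_{ijk}$ is the signed count of $F_i\cap F_j\cap F_k$. It is alternating in its indices. Put
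$$\mu(L)=\sum_{i<j<k}\mu_{ijk}\,e_i\wedge e_j\wedge e_k .$$

Now add a null knot $K$ with index $k$, and let $a_r,b_r$ be a symplectic basis of curves on its surface $F_k$. Then $\omega(K)=\sum_r a_r\wedge b_r$. The coefficient of $e_i\wedge e_j$ is
$$\sum_r\big((a_r\cdot F_i)(b_r\cdot F_j)-(a_r\cdot F_j)(b_r\cdot F_i)\big).$$
This is the intersection number of $F_i\cap F_k$ and $F_j\cap F_k$ in $F_k$, which is $\mu_{ijk}$ (and fixes our sign convention). Hence $\mu$ does not depend on the surfaces, and
$$\mu(L\cup K)=\mu(L)+\omega(K)\wedge e_k.\tag{3}$$
Adding one component at a time, we see that every element of $\Lambda^3\mathbb Z^I$ is $\mu$ of some link.

A *move* replaces $(M,L)$ by $(M_C,L)$, where $C$ is a $\pm1$-framed null knot. The surfaces $F_i$ can be chosen to miss $C$, so a move preserves linking numbers, framings and $\mu$. Its inverse is a move along the core of the new solid torus. Write $\sim$ for equivalence under moves and orientation-preserving diffeomorphisms.

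**Lemma 3.** *Two links with the same index set and the same $\mu$ are equivalent.*

*Proof.* We use induction on the number of components.

For the empty link, write $M=S^3_J$ by (F1). The linking matrix of $J$ is unimodular. Add two split unknots with framings $+1$ and $-1$, and diagonalize by (F2) and (F3). Surgery on the components, one at a time, is then a sequence of moves from $S^3$ to $M$.

Now let the links be $L\cup K\subset M$ and $L'\cup K'\subset M'$. By induction, a sequence of moves takes $(M,L)$ to $(M',L')$. Before each move, isotope its knot $C$ in the complement of $L$, pushing it across $K$ as needed, until it misses $K$ and $\operatorname{lk}(C,K)=0$. It is then a move for $L\cup K$. So we may assume $(M,L)=(M',L')$. By (3), $\omega(K)=\omega(K')$.

A crossing change of $K$ with itself is a move, along a small circle that surrounds the two strands with linking number zero. So the equivalence class of $L\cup K$ depends only on an element $w\in G'$ represented by $K$. By (2), it remains to show that $w$ and $w\cdot gug^{-1}\cdot u^{-1}$ give equivalent links, for $g\in G$ and $u\in G'$.

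Represent $u$ by a $+1$-framed knot $C\subset E\setminus K$ with $\operatorname{lk}(C,K)=0$. Slide $K$ over $C$ twice, with opposite signs. Choose the bands so that the resulting knot $K''$ represents $w\cdot gug^{-1}\cdot u^{-1}$. Then $\operatorname{lk}(C,K'')=1-1=0$, and $K''$ is isotopic to $K$ in $E_C$. Therefore
$$(M,L\cup K)\sim(M_C,L\cup K)\cong(M_C,L\cup K'')\sim(M,L\cup K'').\qquad\square$$

By (1), a move changes the bracket of an $m$-component admissible link by an element of $\mathcal F_{m+1}$. So **the class of $[M,L]$ in $\mathcal G_m$ depends only on $\mu(L)$ and the framings.** Define $\Phi(\mu(L))$ to be this class when all framings are $+1$.

## 3. Handle slides give a quadratic form

In §§3–4, fix $k\in I$ and an admissible link $L\subset M$ indexed by $I\setminus\{k\}$. Keep the notation $E$ and $H$.

For $\alpha\in\Lambda^2H$, let $q_\pm(\alpha)\in\mathcal G_m$ be the class of $[M,L\cup K]$, where $K$ is a $\pm1$-framed null knot with $\omega(K)=\alpha$. This is well defined by §2. Reversing $K$ gives $q_\pm(-\alpha)=q_\pm(\alpha)$. Taking a split unknot gives $q_\pm(0)=0$.

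Let $J\subset E$ be an oriented framed link with null components and arbitrary linking matrix. Its *lattice* is the free abelian group on its components, with the linking form. Extend $\omega$ linearly to this lattice.

**Lemma 4.** *If $u_1,\dots,u_r$ is any orthogonal basis of the lattice with $u_i\cdot u_i=\epsilon_i=\pm1$, then*
$$[M,L]-[M_J,L]=\sum_i q_{\epsilon_i}(\omega(u_i))\quad\text{in }\mathcal G_m .$$

*Proof.* Handle slides of $J$ in $E$ do not change $(M_J,L)$, and $\omega$ is additive under band sums. So by (F3) we may assume that the $u_i$ are the components $J_i$. Then $L\cup J$ is admissible, and (1) gives
$$[M,L]-[M_J,L]=\sum_i\,[M_{J_1\cup\dots\cup J_{i-1}},\,L\cup J_i].$$
The $i$-th link on the right is obtained from $(M,L\cup J_i)$ by moves, so its class is $q_{\epsilon_i}(\omega(J_i))$. $\square$

**Lemma 5.** *We have $q_-=-q_+$, and $q=q_+$ is a quadratic form.*

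*Proof.* Let $\alpha,\beta,\gamma\in\Lambda^2H$. Choose $J$ with components $u_0,u_1,u_2,u_3$, classes $0,\alpha,\beta,\gamma$, and linking matrix $\operatorname{diag}(1,-1,-1,-1)$. This is possible because crossing changes between components do not affect $\omega$. The vectors
$$2u_0+u_1+u_2+u_3,\qquad u_0+u_2+u_3,\qquad u_0+u_1+u_3,\qquad u_0+u_1+u_2$$
are orthogonal with squares $1,-1,-1,-1$, so they form another basis. Applying Lemma 4 to both bases gives
$$q_-(\alpha)+q_-(\beta)+q_-(\gamma)=q_+(\alpha+\beta+\gamma)+q_-(\beta+\gamma)+q_-(\alpha+\gamma)+q_-(\alpha+\beta).$$
Setting $\beta=\gamma=0$ gives $q_-=-q_+$. With $B$ defined from $q$ as in (B), the identity now reads
$$B(\alpha+\beta,\gamma)=B(\alpha,\gamma)+B(\beta,\gamma).$$
So the symmetric function $B$ is bilinear. Finally, $B(\alpha,\alpha)=-B(\alpha,-\alpha)=2q(\alpha)$. $\square$

Changing one framing at a time proves (A). Taking $L$ with $\mu(L)=\nu$ and all framings $+1$ proves (B), by (3).

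## 4. The 4-torus

**Lemma 6.** *There are an oriented genus 4 handlebody $U$, a basis $x_1,\dots,x_4$ of $\pi_1U$, and a framed link*
$$J=(J_{12}\cup J_{34})\cup(J_{23}\cup J_{14})\cup(J_{31}\cup J_{24})\subset U$$
*with the following properties.*

1. *$U_J\cong U$ relative to the boundary.*
2. *$J_{ij}$ is freely homotopic to $[x_i,x_j]$.*
3. *The linking matrix is the direct sum of three blocks $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, one for each displayed pair.*

*Proof.* On $T^4=(\mathbb R/2\pi\mathbb Z)^4$ consider $h=-\sum_i\cos\theta_i$, with gradient flow $\dot\theta_i=\sin\theta_i$. The critical points are $\{0,\pi\}^4$, and those of index $p$ have value $2p-4$. Put $W=\{h\le-1\}$ and $X_\pm=h^{-1}(\pm1)$.

Then $W$ is a 4-ball with four 1-handles. Its fundamental group is free on the coordinate circles $x_i$. Its boundary is $X_-$, and the belt spheres are $\Sigma_i=X_-\cap\{\theta_i=\pi\}$.

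Let $T_{ij}$ be the torus with oriented coordinates $(\theta_i,\theta_j)$ on which the other two coordinates vanish. The six 2-handles are attached along the circles $J_{ij}=X_-\cap T_{ij}$, and they define the framings. Thus $X_+=(X_-)_J$, and away from $J$ the identification is given by the flow.

*The handlebody.* Let $R_\pm\subset X_\pm$ be the set of points at which at least three coordinates have a common value $t\in(0,\pi)$. If the remaining coordinate is $\theta_i$, the equation of the level set is
$$3\cos t=\mp1-\cos\theta_i .$$
It has exactly one solution $t\in(0,\pi)$ for each $\theta_i$. So $R_\pm$ is a wedge of four circles, the $i$-th parametrized by $\theta_i$. They meet at the point where all four coordinates agree.

The graph $R_-$ misses $J$, since two coordinates vanish on each $J_{ij}$. The flow preserves equality of coordinates and the interval $(0,\pi)$. So it carries $R_-$ onto $R_+$, circle by circle. Remove a thin open regular neighbourhood of $R_-$ from $X_-$, and remove its image under the flow from $X_+$. Call the results $U=U_-$ and $U_+$. Then $U_+=U_J$.

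The graph $R_-$ meets $\Sigma_i$ in one transverse point, which lies on its $i$-th circle. Cutting $X_-$ along the four spheres gives $S^3$ minus eight balls, and turns $R_-$ into a tree with one leaf on each ball. The eight balls and a neighbourhood of the tree together form a ball, whose complement is also a ball.

Hence the four discs $\Sigma_i\cap U$ cut $U$ into a ball. So $U$ is a handlebody in which the meridians of the four circles of $R_-$ bound a complete system of discs. The map $\pi_1U\to\pi_1W$ is an isomorphism, since loops dual to these discs map to the $x_i$ or their inverses.

*Property 1.* The symmetry $\theta\mapsto(\pi,\pi,\pi,\pi)-\theta$ exchanges $(X_-,R_-)$ and $(X_+,R_+)$. So $U_+$ is also a handlebody, in which the meridians of $R_+$ bound a complete system of discs. The flow identification $\partial U_-\to\partial U_+$ takes meridians to meridians. It therefore extends over the discs, and then over the remaining ball.

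*Property 2.* Orient $J_{ij}$ as the boundary of the punctured torus $T_{ij}\cap W$. It represents $[x_i,x_j]$ in $\pi_1W=\pi_1U$.

*Property 3.* Cap the core of each 2-handle with a Seifert surface in $U$. The intersection matrix of these closed surfaces is the linking matrix of $J$. Since $H_2W=0$, the surfaces are homologous to the tori $T_{ij}$. Finally,
$$T_{12}\cdot T_{34}=T_{23}\cdot T_{14}=T_{31}\cdot T_{24}=1,$$
and all other pairs, including equal pairs, have intersection number zero. $\square$

*Proof of (C).* Embed $U$ in the interior of $E$, preserving orientation, so that $x_1,\dots,x_4$ have homology classes $a,b,c,d$. To do so, start with a small ball and run four 1-handles along suitable arcs. The components of $J$ are null, and the three pairs have classes
$$(a\wedge b,\ c\wedge d),\qquad(b\wedge c,\ a\wedge d),\qquad(c\wedge a,\ b\wedge d).$$

Add three split $-1$-framed unknots to $J$. By Property 1 we have $(M_J,L)\cong(M,L)$, so the left side of Lemma 4 is zero.

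The lattice of $J$ is an orthogonal sum of three blocks. Each is spanned by one pair $u,v$ and one unknot $z$, with
$$u\cdot u=v\cdot v=0,\qquad u\cdot v=1,\qquad z\cdot z=-1,\qquad\omega(z)=0 .$$
The block has the orthogonal basis $u+v+z,\ u+z,\ v+z$, with squares $1,-1,-1$. Its contribution in Lemma 4 is
$$q(\omega(u)+\omega(v))-q(\omega(u))-q(\omega(v))=B(\omega(u),\omega(v)).$$
The three contributions sum to zero. This is (C), and Theorem 2 is proved. $\square$

## 5. Proof of Theorem 1

**$\Phi$ is a polynomial.** By (B), $\Phi$ has degree at most 2 in each coordinate $\mu_{ijk}$ ($i<j<k$) separately. By Lagrange interpolation, it is a polynomial with coefficients in $\mathcal G_m$. Also by (B), multiplying all coordinates that contain a given index by an integer $n$ multiplies $\Phi$ by $n^2$. Hence
$$\text{in each monomial of }\Phi,\text{ every index occurs exactly twice.}\tag{4}$$

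**A formula for $O$.** Let $\Gamma$ have edge set $I$. For a trivalent vertex $v$ with edges $i,j,k$ in cyclic order, put $t_v=e_i\wedge e_j\wedge e_k$. This is zero if $v$ carries a loop.

The standard Borromean rings have $\mu_{123}=1$. (The opposite convention amounts to reversing all orientations, which does not affect brackets.) By (3) and the additivity of $\omega$, band-summing two components changes $\mu$ by identifying their basis vectors. So $\mu(L(\Gamma))=\sum_{v\in V}t_v$ for any choice of bands, and
$$O(\Gamma)=\sum_{S\subset V}(-1)^{|S|}\,\Phi\Big(\sum_{v\notin S}t_v\Big).\tag{5}$$
In particular, $O(\Gamma)$ depends only on $\Gamma$.

Put $P_\Gamma(s)=\Phi(\sum_v s_vt_v)$. By inclusion–exclusion, (5) says that *$O(\Gamma)$ is the sum of the coefficients of those monomials $\prod_v s_v^{n_v}$ of $P_\Gamma$ in which every $n_v\ge1$.*

**IS and AS.** If $\Gamma$ has a loop at $v$, then $s_v$ does not occur in $P_\Gamma$. So $O(\Gamma)=0$ for all cyclic orders, and both relations hold.

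Suppose $\Gamma$ has no loop. By (4), in each monomial of $P_\Gamma$, the exponents at the trivalent ends of any edge sum to 2. An interval has no trivalent end, so a graph with an interval component has $P_\Gamma=0$. This proves IS.

A trivalent vertex $v$ that is not the centre of a Y has a trivalent neighbour. So $n_v=1$ in every monomial contributing to $O(\Gamma)$. Reversing the cyclic order at $v$ replaces $s_v$ by $-s_v$. This proves AS.

**IHX.** Write $a,b,c,d$ also for the basis vectors of the edges containing these half-edges. They lie in $H=\mathbb Z^{I\setminus\{k\}}$ and need not be distinct.

In (5), fix which vertices other than the two ends of $k$ belong to $S$. The unbroken ones contribute an element $\nu\in\Lambda^3H$, which is the same for all three graphs. For $\Gamma_{ab|cd}$, the sum over the four choices at the ends of $k$ is, up to a common sign,
$$q(a\wedge b+c\wedge d)-q(a\wedge b)-q(c\wedge d)+q(0)=B(a\wedge b,c\wedge d).$$
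By (C), these terms sum to zero over the three graphs. This proves IHX, and with it part 1.

**Surjectivity.** By (A), the values of $\Phi$ span $\mathcal G_m$. Hence so do its coefficients.

Given a monomial of $\Phi$, draw a vertex with cyclic order $(i,j,k)$ for each factor $\mu_{ijk}$. Join the two occurrences of each index by an edge. By (4), this gives a loopless trivalent graph $\Gamma$ with edge set $I$. The squared factors correspond to the theta-shaped components; let $r$ be their number.

The only monomial of $P_\Gamma$ contributing to $O(\Gamma)$ is $\prod_v s_v$, and it arises only from the given monomial of $\Phi$. Each squared factor becomes $(s_v+s_w)^2$ and contributes a factor 2. So the coefficient of the given monomial is $2^{-r}O(\Gamma)$. This proves part 2.

**Exactness.** An invariant $f\in\mathcal O_m$ induces a functional on $\mathcal G_m$. By part 2, $f\circ O$ vanishes on $\mathcal B_m$ exactly when $f(\mathcal F_m)=0$, that is, when $f\in\mathcal O_{m-1}$. This proves part 3. $\square$

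**Remark.** The proof gives the explicit expansion
$$[M,L]=\Big(\prod_i\epsilon_i\Big)\sum_\Gamma 2^{-r(\Gamma)}\Big(\prod_{v=(i,j,k)}\mu_{ijk}(L)\Big)\,O(\Gamma)\quad\text{in }\mathcal G_m .$$
The sum runs over loopless trivalent graphs with edge set $I$, each taken with one choice of cyclic orders. In particular, $\mathcal G_m=0$ unless $3$ divides $m$. The expansion has the same form as Lescop's surgery formula for the Kontsevich–Kuperberg–Thurston invariant [Les, §4], which she proved using clasper calculus.
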